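\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bs}{\backslash}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Parseval formula for periods on a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean square asymptotic for the periods of Laplace
eigenfunctions along a closed geodesic $C$ on a compact hyperbolic surface. It
consists of applying Parseval's identity to the functions $\cos Tt$ and
$(\sin Tt)/\pi t$ of the distance $t$ to $C$. No heat or wave kernel, special
function or Tauberian theorem is needed. The geodesic may cross itself, the
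periods may be twisted, and a smooth cutoff gives a bounded error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\bs\HH$ be the quotient of the upper half plane by a torsion-free
cocompact lattice $\Gamma\subset\PSL_2(\R)$. Choose an orthonormal basis
$\{\phi_n\}$ of $L^2(X)$ with $\Delta\phi_n=\lambda_n\phi_n$, where
$0\le\lambda_n\to\infty$. Let $C$ be a primitive closed geodesic on $X$, not
necessarily simple. Arclength parametrizes $C$ by $\R/\len(C)\Z$, and for a
character $\chi$ of this group we have the twisted periods
\[ P_\chi(\phi_n)=\int_C\phi_n\,\chi\,ds. \]
Our subject is the asymptotic
\begin{equation}\label{main}
 \sum_{\lambda_n\le x}|P_\chi(\phi_n)|^2\sim\frac{\len(C)}{\pi}\sqrt x
 \qquad\text{as }x\to\infty,
\end{equation}
which is the main result of Martin, McKee and Wambach \cite{MMW} (Theorem 2
there for trivial $\chi$, and Theorem 3 in general).

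Formulas of this kind go back to Hejhal \cite{Hej} and Good \cite{Good}.
Zelditch \cite{Zel} treated submanifolds of any compact manifold by means of the
wave group and Fourier integral operators. Other approaches in the hyperbolic
setting are due to Pitt \cite{Pitt} and Tsuzuki \cite{Tsu}. The proof in
\cite{MMW} combines a relative trace formula with a lattice point bound, uniform
estimates for $K$-Bessel functions, Weyl's law, a restriction bound for
eigenfunctions and Karamata's Tauberian theorem. The simplest earlier route we
know is to integrate the heat kernel over $C\times C$, insert its small time
asymptotics, and apply Karamata's theorem. This is carried out for submanifolds
by Sharma, Mishra and Vemuri \cite{SMV}, and for a wide class of measures by Xi
\cite{Xi}. The trace formula, wave and heat arguments all have two substantial
ingredients: an integral kernel on $X\times X$, which evaluates a smoothed sum,
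and a Tauberian theorem, which removes the smoothing.

\medskip
The proof below needs neither ingredient. Let $t$ be the signed distance to
$C$, and place the Dirichlet kernel $(\sin Tt)/\pi t$ on a fixed tube around
$C$. The resulting function on $X$ has squared norm close to $\len(C)T/\pi$. Its
$n$th coefficient is close to $P_\chi(\phi_n)$ when $\lambda_n\le T^2$, and close
to $0$ otherwise. Thus \eqref{main} is Parseval's identity for this one
function, and the errors are controlled by the same identity for $\cos Tt$.
Beyond the existence of the basis $\{\phi_n\}$ we use only calculus, including
the integrals
\begin{equation}\label{classical}
 \int_0^\infty\frac{\sin t}{t}\,dt=\int_0^\infty\frac{\sin^2t}{t^2}\,dt=\frac\pi2.
\end{equation}

The tools are old ones. Poincar\'e series formed from a function of the distance
to a geodesic, and the differential equation which gives their coefficients, are
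due to Huber \cite{Hub1}, \cite{Hub2}, who obtained the upper bound $O(\sqrt x)$
for the untwisted sum in \eqref{main}. Lekkas and Petridis \cite{LP} integrate
these series along $C$ to get a relative trace formula. The plan of first
bounding a unit spectral window by Bessel's inequality, and then comparing with
a truncated Dirichlet kernel, follows Il'in's treatment of the spectral function
of a Euclidean domain \cite{Ilin}. Our contribution is to observe that these
ideas, with a bound for the overlap of the tube with itself, give a complete
and elementary proof of \eqref{main}.

\medskip
Section \ref{secpars} writes out Parseval's identity for a function on the tube,
and Section \ref{secdir} deduces \eqref{main} with error $O(\log^2x)$
(Theorem \ref{thm1}). Section \ref{secref} is not needed for \eqref{main}. It
shows that the same argument also reaches the error $O(1)$ of \cite{Hej} and
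\cite{Zel} (Theorem \ref{thm2}).

\section{The Parseval formula}\label{secpars}

\subsection{The setup}

Write $L=\len(C)$, $\mu_n=\sqrt{\lambda_n}$, $P_n=P_\chi(\phi_n)$, and
$\chi(s)=e^{i\nu s}$ with $\nu\in\frac{2\pi}L\Z$. Implied constants depend only
on $X$, $C$ and $\chi$.

Conjugate $\Gamma$ so that $s\mapsto ie^s$ is a lift of $C$. Since $C$ is
primitive and $\Gamma$ has no torsion, the stabilizer $\Gamma_0$ of $i\R^+$ in
$\Gamma$ is generated by $z\mapsto e^Lz$. We use the coordinates
$z=e^s(\tanh t+i\sech t)$ on $\HH$, in which $t$ is the signed distance to
$i\R^+$. The metric is $\cosh^2t\,ds^2+dt^2$, so
\[ dA=\cosh t\,ds\,dt,\qquad
 -\Delta=\partial_t^2+\tanh t\,\partial_t+\sech^2t\,\partial_s^2. \]

Let $0<\eps\le1/(1+2\nu^2)$; this number will be fixed in Lemma \ref{lemgeom}.
By a \emph{test function} we mean a continuous, real, even function $g$ on
$[-\eps,\eps]$, extended by zero to $\R$. Given such a $g$, put
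\[ f(s,t)=\frac{e^{i\nu s}g(t)}{\sqrt{\cosh t}},\qquad
 F(z)=\sum_{\gamma\in\Gamma_0\bs\Gamma}f(\gamma z). \]
Modulo $\Gamma_0$, the function $f$ is supported in the compact rectangle
$R=[0,L]\times[-\eps,\eps]$. Hence the sum is locally finite and $F$ is a bounded
function on $X$. For any bounded measurable $h$ on $X$, unfolding gives
\begin{equation}\label{unfold}
 \int_XFh\,dA=\int_Rfh\,dA.
\end{equation}

\subsection{The spectral terms}

\begin{lem}\label{lemspec}
There are real functions $y_n$, independent of $g$, such that
\[ \int_XF\phi_n\,dA=P_n\int g\,y_n\,dt,\qquad
 y_n(t)=\cos\mu_nt+O\Big(\frac{|t|}{1+\mu_n}\Big)\quad(|t|\le\eps). \]
\end{lem}

\begin{proof}
Let $v(t)=\int_0^L\phi_n(s,t)e^{i\nu s}ds$. Integrating the eigenvalue equation
against $e^{i\nu s}$ gives $v''+\tanh t\,v'+(\mu_n^2-\nu^2\sech^2t)v=0$. So
$u=v\sqrt{\cosh t}$ satisfies $u(0)=P_n$ and
\[ u''+\mu_n^2u=qu,\qquad q(t)=\tfrac14+(\tfrac14+\nu^2)\sech^2t. \]
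Let $y_n$ be the solution of this equation with $y_n(0)=1$ and $y_n'(0)=0$. As $q$
is even, the even part of $u$ is also a solution, and its initial values show
that it is $P_ny_n$. By \eqref{unfold}, $\int_XF\phi_n=\int gu=P_n\int gy_n$.

The estimate is Liouville's classical one. By variation of constants,
\begin{equation}\label{volterra}
 y_n(t)=\cos\mu_nt+\int_0^t\frac{\sin\mu_n(t-\tau)}{\mu_n}\,q(\tau)y_n(\tau)\,d\tau,
\end{equation}
where the fraction is read as $t-\tau$ if $\mu_n=0$. For $|t|\le\eps$ the
fraction has absolute value at most $\min(1,1/\mu_n)$. Since
$0\le\eps q\le\frac12$, the maximum $M$ of $|y_n|$ on $[-\eps,\eps]$ satisfies
$M\le1+M/2$. Thus $M\le2$, and the integral in \eqref{volterra} is
$O(|t|/(1+\mu_n))$.
\end{proof}

\subsection{The geometric terms}

If $C$ is simple and $\eps$ is small, the tube embeds in $X$ and
$\|F\|^2=L\int g^2$. Self-intersections add only a small error.

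\begin{lem}\label{lemgeom}
One can fix $\eps$ so that, for all test functions $g$,
\[ \|F\|^2=L\int g^2\,dt+O\bigg(\Big(\int|g|\,dt\Big)^2\bigg). \]
\end{lem}

\begin{proof}
Taking $h=\overline F$ in \eqref{unfold}, we get
\[ \|F\|^2=\sum_{\gamma\in\Gamma_0\bs\Gamma}I_\gamma,\qquad
 I_\gamma=\int_Rf(z)\overline{f(\gamma z)}\,dA. \]
The trivial coset contributes $L\int g^2$. For any other coset,
$t_\gamma(z)=t(\gamma z)$ is the signed distance to a geodesic different from
$i\R^+$, and the integrand vanishes outside the compact set
\[ E_\gamma=\{z:0\le s\le L,\ |t|\le\eps,\ |t_\gamma|\le\eps\}. \]
By discreteness only finitely many $E_\gamma$ are nonempty, even for $\eps=1$.
Two distinct geodesics in $\HH$ meet at most once, and do so transversally. So as
$\eps\to0$, each $E_\gamma$ either becomes empty or shrinks to a point where $dt$
and $dt_\gamma$ are independent. By the inverse function theorem we can
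therefore fix $\eps$ so that $(t,t_\gamma)$ are smooth coordinates on a
neighborhood of each nonempty $E_\gamma$. Then
\[ I_\gamma\ll\iint|g(t)g(t_\gamma)|\,dt\,dt_\gamma=\Big(\int|g|\,dt\Big)^2.\qedhere \]
\end{proof}

Parseval's identity for the basis $\{\overline{\phi_n}\}$ reads
$\sum_n|\int_XF\phi_n|^2=\|F\|^2$. The two lemmas turn it into the following.

\begin{prop}[Parseval formula]
For every test function $g$,
\begin{equation}\label{pars}
 \sum_n|P_n|^2\Big(\int g\,y_n\,dt\Big)^2
 =L\int g^2\,dt+O\bigg(\Big(\int|g|\,dt\Big)^2\bigg).
\end{equation}
\end{prop}

\section{The Dirichlet kernel}\label{secdir}

\subsection{A short interval estimate}

\begin{lem}\label{lemwindow}
Uniformly for $T\ge0$, we have $\sum_{|\mu_n-T|\le1}|P_n|^2=O(1)$.
\end{lem}

\begin{proof}
Since $\mu_n\to\infty$, we may assume that $T$ is large. Take $g(t)=\cos Tt$ on
$[-\eps,\eps]$, so that the right side of \eqref{pars} is $O(1)$. All terms on
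the left are nonnegative, and for $|\mu_n-T|\le1$ Lemma \ref{lemspec} gives
\[ \int g\,y_n\,dt=\int_0^\eps\cos\big((T-\mu_n)t\big)\,dt+O(1/T)
 \ge\eps\cos1-O(1/T)\ge\frac\eps2.\qedhere \]
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm1}
For every primitive closed geodesic $C$, every character $\chi$ of $C$, and
$x\ge4$,
\[ \sum_{\lambda_n\le x}|P_\chi(\phi_n)|^2=\frac{\len(C)}\pi\sqrt x+O(\log^2x). \]
\end{thm}

\begin{proof}
Let $T=\sqrt x$ and take $g(t)=(\sin Tt)/\pi t$ on $[-\eps,\eps]$. Then
$\int g^2=T/\pi+O(1)$ by \eqref{classical}, and $\int|g|=O(\log T)$. So the right
side of \eqref{pars} is $LT/\pi+O(\log^2T)$.

Put $\delta_n=1$ if $\mu_n\le T$, and $\delta_n=0$ otherwise. From
\eqref{classical} and an integration by parts,
$\int_0^\eps t^{-1}\sin at\,dt=\frac\pi2\sgn a+O(1/(1+|a|))$ for real $a$. Hence
\begin{align*}
 \int g(t)\cos\mu_nt\,dt
 &=\frac1\pi\int_0^\eps\frac{\sin\big((T+\mu_n)t\big)+\sin\big((T-\mu_n)t\big)}{t}\,dt\\
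 &=\delta_n+O\Big(\frac1{1+|T-\mu_n|}\Big).
\end{align*}
As $|tg(t)|\le1$, Lemma \ref{lemspec} now gives
\[ \int g\,y_n\,dt=\delta_n+O(e_n),\qquad
 e_n=\frac1{1+|T-\mu_n|}+\frac1{1+\mu_n}. \]
The left side of \eqref{pars} therefore differs from
$\sum_{\mu_n\le T}|P_n|^2$ by
\[ \ll\sum_{\mu_n\le T}|P_n|^2e_n+\sum_n|P_n|^2e_n^2
 \ll\sum_{1\le k\le T}\frac1k+\sum_{k\ge1}\frac1{k^2}\ll\log T. \]
Here we have grouped the $\mu_n$ into unit intervals and used
Lemma \ref{lemwindow}.
\end{proof}

This completes the proof of \eqref{main}. The smoothed form
\cite[Theorem 1]{MMW} is a consequence. Indeed, if $N(x)$ denotes the sum in
\eqref{main}, then as $z\to\infty$,
\[ \sum_ne^{-(\lambda_n-1/4)/2z}|P_n|^2
 =e^{1/8z}\int_0^\infty e^{-v}N(2zv)\,dv\sim\frac L2\sqrt{\frac{2z}\pi}. \]

\section{A refined error term}\label{secref}

The logarithms disappear if the Dirichlet kernel is cut off smoothly.

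\begin{thm}\label{thm2}
The error term in Theorem \ref{thm1} is $O(1)$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{lemgeom} shows that $C$ has finitely many
self-intersections. Move the origin of $s$ so that it is not one of them; this
does not change $|P_n|$. After decreasing $\eps$, we may assume that each
nonempty $E_\gamma$, together with its coordinate neighborhood, lies in the strip
$0<s<L$. Fix a real even $\psi\in C_c^\infty(-\eps,\eps)$ equal to $1$ near $0$.
With $T$ and $\delta_n$ as before, take
\[ g=\psi D,\qquad D(t)=\frac{\sin Tt}{\pi t}=\frac1{2\pi}\int_{-T}^Te^{i\xi t}\,d\xi. \]
We write $\hat\psi(\xi)=\int\psi(t)e^{i\xi t}dt$, and similarly in two variables.

On the geometric side we still have $\int g^2=T/\pi+O(1)$. For each of the
finitely many nontrivial cosets that contribute, there is an
$a\in C_c^\infty(\R^2)$, independent of $T$, with
\[ I_\gamma=\iint a(t,t_\gamma)D(t)D(t_\gamma)\,dt\,dt_\gamma
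 =\frac1{4\pi^2}\int_{[-T,T]^2}\hat a=O(1). \]
Thus $\|F\|^2=LT/\pi+O(1)$.

On the spectral side, $\hat\psi$ decays rapidly and has integral $2\pi$, so
\[ \int g(t)\cos\mu_nt\,dt=\frac1{2\pi}\int_{-T-\mu_n}^{T-\mu_n}\hat\psi(\xi)\,d\xi
 =\delta_n+O\Big(\frac1{(1+|T-\mu_n|)^2}\Big). \]
Let $w(t)=y_n(t)-\cos\mu_nt$. Differentiating \eqref{volterra} gives
$w'(t)=O(|t|)$, and so $w(t)=O(t^2)$, uniformly in $n$. Hence $\psi w/t$ has
uniformly bounded derivative, and one integration by parts gives
\[ \int gw\,dt=\frac1\pi\int\frac{\psi(t)w(t)}t\sin Tt\,dt=O(1/T). \]
We use this bound when $\mu_n\le T$. When $\mu_n>T$ we use instead
$\int gw=O(1/(1+\mu_n))$, from Lemma \ref{lemspec}. Squaring, we find
\[ \Big(\int g\,y_n\,dt\Big)^2=\delta_n
 +O\Big(\frac1{(1+|T-\mu_n|)^2}+\frac{\delta_n}T+\frac1{(1+\mu_n)^2}\Big). \]
By Lemma \ref{lemwindow}, each of the three errors contributes $O(1)$ when summed
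against $|P_n|^2$. Parseval's identity now gives
$\sum_{\mu_n\le T}|P_n|^2=\|F\|^2+O(1)=LT/\pi+O(1)$.
\end{proof}

\end{document}
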